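\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title[Plane cubics, displaced tori, and $L$-values]{Plane cubics, displaced tori, and the $L$-values of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mahler measures of plane cubics compute all $K_2$-regulators of elliptic curves over number fields, at all infinite places at once. As a consequence, for every elliptic curve $E/\Q$, with or without complex multiplication, and every real abelian field $F$ of degree $d$, the value $L^{(d)}(E/F,0)$ is a rational multiple of a $d\times d$ determinant of Mahler measures. The entries come from the conjugates of a single rational function whose irreducible factors are cubic models of $E$. For the curves in Boyd's two main families, these factors can be taken arbitrarily close to Boyd's polynomial. The main tool is a moving lemma for $K_2$.
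\end{abstract}

\maketitle

\section{Introduction}

Let $\T^2$ be the torus $|x|=|y|=1$. The (logarithmic) Mahler measure of a non-zero rational function $R\in\C(x,y)$ is the mean value of $\log|R|$ on $\T^2$:
\[m(R)=\frac{1}{(2\pi)^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|R(e^{i\theta_1},e^{i\theta_2})|\,d\theta_1d\theta_2.\]

Deninger \cite{Den97} interpreted such integrals as regulators. Boyd \cite{Boy98} then examined many pencils of elliptic curves numerically, notably
\[P_k=x+\frac1x+y+\frac1y+k\quad\text{and}\quad Q_k=x^3+y^3+1-kxy.\]
The second one is often replaced by the isogenous pencil $\widetilde Q_k=y^2+(x^2-kx)y+x$, which has the same Mahler measure. For real $k$, the polynomial $P_k$ has no zero on $\T^2$ if $k\notin[-4,4]$, and $\widetilde Q_k$ has none if $k\notin[-1,3]$. When $P$ is one of these polynomials and $k$ is an integer in the corresponding range, Boyd's conjecture reads
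\begin{equation}\label{boyd}
m(P)\overset{?}{=}rL'(E,0),\qquad r\in\Q^\times,
\end{equation}
where $E$ is the curve $P=0$. It has been proved for finitely many $k$. The proofs use complex multiplication (CM), as in \cite{RV99}, or modular units, as in \cite{RZ14}. By \cite{Bru16}, only finitely many elliptic curves over $\Q$ are parametrized by modular units.

Over a field of degree $d$, Beilinson's conjecture replaces $m(P)$ by a $d\times d$ determinant. Identities with $d=2$ were obtained at CM parameters by Guo, Ji, Liu and Qin \cite{GJLQ24}, by Tao, Guo and Wei \cite{TGW22}, and by Tao and Guo \cite{TG23}. The last paper ends by asking for determinants of Mahler measures of size three or more which give the $L$-value of an elliptic curve. Samart and Tao \cite{ST24} found examples of size four, again with CM.

For Dirichlet $L$-values much more is known if products of polynomials are allowed. Guo and Tao \cite{GT26} recently proved that, for each odd quadratic character $\chi$, a multiple of $L'(\chi,-1)$ is the Mahler measure of a product of conics and a constant. The aim of this paper is to show that plane cubics play a similar role for all elliptic curves.

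Call a polynomial with algebraic coefficients \emph{$\eps$-small} if all conjugates of its coefficients have absolute value less than $\eps$. An affine automorphism $g$ of the plane is an \emph{$\eps$-displacement} if both components of $g-\mathrm{id}$ are $\eps$-small. Note that $m(P\circ g)$ is the mean value of $\log|P|$ on the displaced torus $g(\T^2)$. We do not prove \eqref{boyd}. Our first result says that it becomes true for every $k$ once finitely many arbitrarily small displacements of the torus are allowed.

\begin{thm}\label{thmboyd}
Let $P=\widetilde Q_k$ with $k\in\Q-[-1,3]$, or $P=xyP_k$ with $k\in\Q-[-4,4]$, and let $E$ be the elliptic curve $P=0$. For every $\eps>0$ there are $\eps$-displacements $g_1,\dots,g_s$, integers $n_1,\dots,n_s$ and $c\in\overline\Q{}^\times$ such that
\begin{equation}\label{shape}
R=c\prod_{i=1}^s(P\circ g_i)^{n_i}
\end{equation}
lies in $\Q(x,y)$ and satisfies $m(R)=rL'(E,0)$ with $r\in\Q^\times$.
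\end{thm}

Let $E$ be an elliptic curve over a number field $F$. We say that $R\in F(x,y)^\times$ is \emph{built from $E$} if each irreducible factor over $\overline F$ of its numerator and denominator defines a smooth plane cubic isomorphic to $E_{\overline F}$, and no conjugate of such a factor vanishes on $\T^2$. We write $R^\sigma$ for the result of applying $\sigma$ to the coefficients. The next theorem gives determinants of every size, and it needs no CM.

\begin{thm}\label{thmdet}
Let $E$ be any elliptic curve over $\Q$, and let $F\subset\R$ be an abelian number field of degree $d$. There is $R\in F(x,y)$, built from $E$, such that
\[\det\bigl(m(R^{\sigma\tau})\bigr)_{\sigma,\tau\in\Gal(F/\Q)}=rL^{(d)}(E/F,0),\qquad r\in\Q^\times.\]
If $E$ is one of the curves in Theorem \ref{thmboyd}, then for every $\eps>0$ one can take $R$ of the form \eqref{shape}.
\end{thm}

The closest earlier results are the formulas of Goncharov and Levin \cite{GL98} and of Brunault \cite{Bru13}, which express the same $L$-values by elliptic dilogarithms. As in those papers, the $L$-values enter through Beilinson's theorem on modular curves. What we add is a statement about arbitrary regulators. Let $K_2^T(E)\subset K_2(F(E))$ be the kernel of all tame symbols, and put
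\[\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f.\]
For $\xi=\sum\{f_i,g_i\}\in K_2^T(E)$, an embedding $\sigma:F\to\C$ and a cycle $\gamma$ on $E^\sigma(\C)$ avoiding the zeros and poles, set
\[\langle\gamma,\xi^\sigma\rangle=\frac1{2\pi}\sum_i\int_\gamma\eta(f_i^\sigma,g_i^\sigma).\]
For fixed $\sigma$, this depends only on $\xi$ and on the homology class of $\gamma$ (see \cite{DJZ06}).

\begin{thm}\label{thmreg}
Let $E$ be an elliptic curve over a number field $F$, and let $\sigma_1,\dots,\sigma_t$ be embeddings representing the infinite places of $F$. Given $\xi\in K_2^T(E)$ and classes $\gamma_j\in H_1(E^{\sigma_j}(\C),\Q)$, there are $R\in F(x,y)$, built from $E$, and an integer $N\geqslant1$ such that
\[m(R^{\sigma_j})=N\langle\gamma_j,\xi^{\sigma_j}\rangle\qquad(1\leqslant j\leqslant t).\]
\end{thm}

The difficulty is that Jensen's formula gives a closed cycle only for special pairs of functions, whereas we have no control over the functions occurring in $\xi$. We overcome it with the following moving lemma.

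\begin{thm}\label{thmmove}
Let $E$ be an elliptic curve over a totally imaginary number field $F$, and choose a neighbourhood of the origin in each $E^\sigma(\C)$. Then every element of $K_2^T(E)$ is a sum of symbols $\{f,g\}$ with $f,g\in F(E)^\times$ such that, for every $\sigma$, all zeros and poles of $f^\sigma$ and $g^\sigma$ lie in the chosen neighbourhood.
\end{thm}

The plan of the paper is the following. A more precise form of Theorem \ref{thmmove} is proved in Section \ref{secmove}. In Section \ref{seccubic} we factor the resulting functions into linear forms close to $x$ and $y$, and deduce Theorem \ref{thmreg}. Theorems \ref{thmboyd} and \ref{thmdet} are proved in Section \ref{secL}. Section \ref{secrem} discusses what remains open.

\section{Symbols supported near a point}\label{secmove}

In this section $F$ is totally imaginary. We fix one embedding $\sigma_j$ for each infinite place, so that $F$ is dense in $\C^t$. An invariant differential on $E$ identifies $E^{\sigma_j}(\C)$ with a torus $\C/\Lambda_j$, with coordinate $z$ and origin $O$. Fix $\rho>0$ such that all non-zero periods have absolute value greater than $10\rho$. Let $W_j$ be the complement of the open disc $|z|<\rho$ in $\C/\Lambda_j$, and let $W$ be the disjoint union of the compact sets $W_j$. We use the following notation:
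\begin{itemize}
\item $\cO$ is the ring of functions holomorphic near $W$, with the supremum norm $\|\cdot\|$ on $W$;
\item $A\subset\cO$ is the ring of elements of $F(E)$ with no pole on $W$;
\item $H\subset A^\times$ is the group generated by the $v\in A$ with $\|v-1\|<1$.
\end{itemize}
The units of $A$ are its elements with no zero on $W$. So Theorem \ref{thmmove} follows from the next statement.

\begin{thm}\label{move}
The group $K_2^T(E)$ is contained in the subgroup $\{H,H\}$ of $K_2(F(E))$ generated by the symbols with both entries in $H$.
\end{thm}

The outline of the proof is that of Tate's computation of $K_2(\Q)$ \cite[\S 11]{Mil71}, but the Euclidean algorithm is replaced by a continuity argument. Part (3) of the next lemma is a form of the familiar fact that algebras of holomorphic functions of one variable have stable rank one (compare \cite{JMW86}).

For a lattice $\Lambda$ with Weierstrass functions $\sigma_\Lambda,\zeta_\Lambda$, and for $a\in\C$, we shall use
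\[\psi_a(z)=\frac{\sigma_\Lambda(z-a)}{\sigma_\Lambda(z)}e^{a\zeta_\Lambda(z)}.\]
This function is $\Lambda$-periodic and holomorphic outside $\Lambda$. If $a\notin\Lambda$, its only zero on the punctured torus is a simple zero at $a$. A closed point of $E$ will be called \emph{far} if at least one of its complex points lies in $W$.

\begin{lem}\label{ring}
\begin{enumerate}
\item $A$ is dense in $\cO$.
\item $F^\times\subset H$. Every $h\in A$ with $\|h\|<\delta$ is a sum of two elements of $H$ of norm less than $2\delta$.
\item If $p,g\in\cO$ have no common zero on $W$, then $p+hg$ has no zero on $W$ for some $h\in A$.
\item For each far point $Z$ there is $\pi_Z\in A$ of order $1$ at $Z$ and of order $0$ at all other far points. Hence $F(E)^\times$ is generated by $A^\times$ and the $\pi_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Runge's theorem for open Riemann surfaces \cite[\S 25]{For81}, a function holomorphic near $W_j$ is a uniform limit of functions holomorphic on the affine curve $E^{\sigma_j}(\C)-\{O\}$. These extend to entire functions on $\C^2$, so they are limits of polynomials in the Weierstrass coordinates. Now use the density of $F$ in $\C^t$.

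(2) The elements of $F^\times$ lying in a given neighbourhood of $1$ in $(\C^\times)^t$ generate an open subgroup of $F^\times$. It is dense because $(\C^\times)^t$ is connected, so it equals $F^\times$. For the second assertion, choose a rational number $c$ with $\|h\|<c<\delta$ and write $h=c(1+h/c)+(-c)$.

(3) By (1) it is enough to find $h\in\cO$, and we may work on one $W_j$. If $g=0$ there, take $h=0$. Otherwise $g$ has finitely many zeros on $W_j$. Choose a holomorphic function $\lambda$ which agrees at each of them with a branch of $\log p$, to the order of vanishing of $g$. Then take $h=(e^\lambda-p)/g$.

(4) Let $p,g$ generate the ideal of $Z$ in the coordinate ring of $E-\{O\}$. Products of functions $\psi_a$ give $\psi\in\cO$ whose zeros on $W$ are simple and are exactly the points of $Z$ in $W$. Apply (3) to $p/\psi$ and $g/\psi$, and put $\pi_Z=p+hg$.
\end{proof}

Consider the open set
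\[\Omega=\{(f,h)\in\cO^2\mid 1-fh\text{ has no zero on }W\}.\]

\begin{lem}\label{path}
Every point of $\Omega$ can be joined by a path in $\Omega$ to a point with $f=1$.
\end{lem}

\begin{proof}
We work on one component and drop the index $j$. After a small perturbation, $f$ is non-constant and its zeros on $W$ are simple. Put $u=1-fh$. Let $U\not\ni O$ be a connected open neighbourhood of $W$ on which $f,h$ are holomorphic and $u$ does not vanish. We describe paths by giving $f_s$ and $u_s$ for $0\leqslant s\leqslant1$. In each case $u_s$ has no zero on $W$, and $h_s=(1-u_s)/f_s$ is holomorphic near $W$ and, by Cauchy's formula, continuous in $s$.

Suppose first that $f$ has a zero in $W$, represented by $a_0\in\C$, and write $f=\psi_{a_0}\varphi$. Choose a path $a_s$ in $\C$ whose image lies in $U$, avoids the zeros of $\varphi$, and ends in $U-W$. Since $u(a_0)=1$, there is a continuous logarithm $\lambda_s$ of $1/u(a_s)$ with $\lambda_0=0$. Put
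\[f_s=\psi_{a_s}\varphi,\qquad u_s=u\exp\bigl(\lambda_s\varphi/\varphi(a_s)\bigr).\]
Then $1-u_s$ is divisible by $\varphi$ and vanishes at $a_s$, so it is divisible by $f_s$. The function $f_1$ has one zero fewer on $W$ than $f$. Repeating this step, we may assume that $f$ has no zero on $W$.

Next we remove the winding of $f$. Choose $a_0\in\C$ over a point of $U-W$. Since $f$ is invertible, we may multiply $u$ by a path of non-zero constants and assume that $u(a_0)=1$. Given $\omega\in\Lambda$, choose a path $a_s$ from $a_0$ to $a_0+\omega$ lying over $U$, and put
\[f_s=f\psi_{a_s}/\psi_{a_0},\qquad u_s=u/u(a_s).\]
Up to a constant, $f_1/f$ equals $\exp(\omega\zeta_\Lambda(z)-\omega^*z)$, where $\omega^*=\zeta_\Lambda(z+\omega)-\zeta_\Lambda(z)$. By Legendre's relation, its winding number along $\omega'\in\Lambda=H_1(W,\Z)$ is, up to a fixed sign, the intersection number of $\omega$ and $\omega'$. The intersection form is unimodular, so for a suitable $\omega$ all winding numbers of $f_1$ vanish. Then $f_1=e^\lambda$ with $\lambda\in\cO$, and we finish with the path $e^{(1-s)\lambda}$, keeping $u_1$ fixed.
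\end{proof}

Put $\overline K=K_2(F(E))/\{H,H\}$. For $(f,h)\in\Omega\cap A^2$, let $D(f,h)\in\overline K$ be the class of $\{f,1-fh\}$, with the convention $D(0,h)=0$. These are the symbols of Dennis and Stein \cite{DS73}. The Steinberg relation gives
\begin{equation}\label{anti}
D(f,h)=-D(h,f).
\end{equation}

\begin{pro}\label{DS}
We have $D(f,h)=0$ for all $(f,h)\in\Omega\cap A^2$. In particular, $\{f,u\}=0$ in $\overline K$ for all $f,u\in A^\times$.
\end{pro}

\begin{proof}
Assume first that $f\neq0$ and $\|f\|\,\|h\|<1/8$. By Lemma \ref{ring}(2) we can write $h=h_1+h_2$ with $h_i\in H$ and $\|fh_i\|<1/4$. Put $h_3=h_2/(1-fh_1)\in H$. Then
\[1-fh=(1-fh_1)(1-fh_3),\]
and both factors lie in $H$. By \eqref{anti},
\[D(f,h)=-\{h_1,1-fh_1\}-\{h_3,1-fh_3\}=0.\]

In general, if $(f,h)$ and $(f,h')$ lie in $\Omega\cap A^2$, then
\[D(f,h')-D(f,h)=D\Bigl(f,\frac{h'-h}{1-fh}\Bigr).\]
By the first case, this vanishes when $h'$ is close to $h$, and the required closeness is locally uniform on $\Omega$. By \eqref{anti}, the same is true in the first variable. So each point of $\Omega$ has a neighbourhood in which $D$ takes a single value on the points of $A^2$. Since $A$ is dense in $\cO$, it follows that $D$ is constant on the points of $A^2$ in each path component of $\Omega$. By Lemma \ref{path} and density, each component contains a point $(1,h)$ with $h\in A$, and $D(1,h)=0$.

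For the last assertion take $h=(1-u)/f$.
\end{proof}

\begin{pro}\label{gen}
The group $\overline K$ is generated by the symbols $\{\pi_Z,u\}$ with $Z$ far and $u\in A^\times$.
\end{pro}

\begin{proof}
We compute in the quotient of $\overline K$ by these symbols. By Lemma \ref{ring}(4) and Proposition \ref{DS}, every symbol with one entry in $A^\times$ vanishes there. Expanding the Steinberg relation for $a/(a+b)$, and using $\{c,c\}=\{c,-1\}$, we get
\begin{equation}\label{three}
\{a,b\}=\{a,a+b\}+\{a+b,b\}\qquad(a,\ b,\ a+b\neq0).
\end{equation}
In particular,
\begin{equation}\label{step}
\{a,a'\}=0\quad\text{if }aa'\neq0\text{ and }a'=va+w\text{ with }v,w\in A^\times.
\end{equation}

Let $p,g\in A$ have no common zero on $W$, where $p$ is neither zero nor a unit. We claim that
\begin{equation}\label{shift}
\{g,p\}=\{g+p,p\}.
\end{equation}
For real $s$ put $g_s=g+sp\in\cO$. It is non-zero and has no zero on $W$ in common with $p$. Fix $s_0\in[0,1]$. By Lemma \ref{ring}(3) there is $h\in A$ such that $p+hg_{s_0}$ has no zero on $W$. For rational numbers $s\neq s'$ we have
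\[g_{s'}=\bigl(1-(s'-s)h\bigr)g_s+(s'-s)(p+hg_s).\]
If $s$ and $s'$ are close to $s_0$, then $1-(s'-s)h$ and $p+hg_s$ are units of $A$. So $\{g_s,g_{s'}\}=0$ by \eqref{step}. Now \eqref{three}, with $a=g_s$ and $b=(s'-s)p$, gives $\{g_s,p\}=\{g_{s'},p\}$. The claim follows by compactness of $[0,1]$.

It remains to show that $\{\pi',\pi\}=0$ for $\pi=\pi_Z$ and $\pi'=\pi_{Z'}$. This is clear if $Z=Z'$. Otherwise choose $h\in A$ with $\pi'+h\pi\in A^\times$, and write $h=h_1+h_2$ with $h_i\in H$. Applying \eqref{shift} with $p=h_1\pi$ and then with $p=h_2\pi$, we obtain
\[\{\pi',\pi\}=\{\pi'+h_1\pi,\pi\}=\{\pi'+h\pi,\pi\}=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{move}]
Let $\xi\in K_2^T(E)$. By Proposition \ref{gen}, its class in $\overline K$ is a finite sum $\sum_Z\{\pi_Z,u_Z\}$ over distinct far points, with $u_Z\in A^\times$. The elements of $\{H,H\}$ have trivial tame symbols at all far points. Taking the tame symbol at $Z$ therefore gives $u_Z(Z)=1$. Thus $u_Z=1-\pi_Zh$ with $h\in A$, and $\{\pi_Z,u_Z\}=D(\pi_Z,h)=0$ by Proposition \ref{DS}.
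\end{proof}

\section{Regulators as Mahler measures of cubics}\label{seccubic}

Let $P\in\C[x,y]$ be a cubic with smooth projective closure and with no zero on $\T^2$. Its \emph{Deninger cycle} $\gamma_P$ is the part of the curve where $|x|=1$ and $|y|>1$, oriented by increasing $\arg x$. It is closed, and the residue theorem in the variable $y$ gives
\begin{equation}\label{period}
\int_{\gamma_P}\frac{dx}{\partial P/\partial y}=-\frac1{2\pi i}\oint_{|x|=1}\oint_{|y|=1}\frac{dy\,dx}{P}.
\end{equation}
An integral homology class on an elliptic curve is determined by its period. Hence the class of $\gamma_P$ is locally constant when $P$ varies, and it changes at most by a sign when the three homogeneous coordinates are permuted.

We call $P$ \emph{admissible} if in addition $P(0,0)=0$. In that case we take $O=(0,0)$ as the origin of the curve.

\subsection{Small displacements of one cubic}

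The first lemma is Deninger's application of Jensen's formula \cite{Den97}, arranged so that the cycle does not move.

\begin{lem}\label{jensen}
Let $P$ be admissible, with non-zero coefficient of $y^3$. For affine forms $l,l'$ close enough to $x,y$, let $P_{l,l'}$ be the constant multiple of $P\circ(l,l')^{-1}$ in which $y^3$ has coefficient $1$. Then $P_{l,l'}$ has no zero on $\T^2$, and
\[m(P_{l,l'})=-\frac1{2\pi}\int_{\gamma_P}\eta(l,l').\]
\end{lem}

\begin{proof}
Choose $\delta>0$ such that no point of the curve has both $|x|$ and $|y|$ in $[e^{-2\delta},e^{2\delta}]$. Let $U$ be the part of the curve where $e^{-2\delta}<|x|<e^{2\delta}$ and $|y|>1$. The assumption on $y^3$ gives a bound $|y|\leqslant C(1+|x|)$ on the affine curve. Hence the following hold when $(l,l')$ is close to $(x,y)$. The functions $l/x$ and $l'/y$ are close to $1$ on $U$. At a point of the curve with $|l|=1$ we have $e^{-\delta}<|x|<e^\delta$ and $|l'|\neq1$, and such a point lies in $U$ exactly when $|l'|>1$.

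So $P_{l,l'}$ has no zero on $\T^2$, and Jensen's formula gives
\[m(P_{l,l'})=\frac1{2\pi}\int_{U\cap\{|l|=1\}}\log|l'|\,d\arg l=-\frac1{2\pi}\int_{U\cap\{|l|=1\}}\eta(l,l').\]
The compact region $U\cap\{|x|\geqslant e^{-\delta},\ |l|\leqslant1\}$ shows that the cycle $U\cap\{|l|=1\}$ is homologous in $U$ to $U\cap\{|x|=e^{-\delta}\}$. Taking $l=x$, we see that the same is true of $\gamma_P$. Since $\eta(l,l')$ is smooth and closed on $U$, the lemma follows.
\end{proof}

We cannot divide a point by an integer while keeping all its conjugates near the origin. The next lemma is a substitute for this operation. In it and in Lemma \ref{factor}, $F$ is totally imaginary and we keep the notation of Section \ref{secmove}.

\begin{lem}\label{divide}
Let $a\in E(F)$ and $n\geqslant2$, and let $w_j\in E^{\sigma_j}(\C)$ satisfy $nw_j=a^{\sigma_j}$. Then there are $a_1,\dots,a_n\in E(\overline F)$ with sum $a$ such that $a_i^\tau$ is as close to $w_j$ as we wish, for all $i,j$ and all $\tau:\overline F\to\C$ extending $\sigma_j$.
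\end{lem}

\begin{proof}
The linear system $|(n-1)(O)+(a)|$ is a projective space over $F$. At $\sigma_j$ it contains the divisor $n(w_j)$. By weak approximation it has an $F$-rational member $(a_1)+\dots+(a_n)$ close to $n(w_j)$ for every $j$.
\end{proof}

\begin{lem}\label{factor}
Let $E$ be a smooth plane cubic over $F$ with origin $O=(0,0)$, and let $\eps>0$. If $\rho$ is small enough, then every element of $H$ is a product $\prod l_i^{\pm1}$ of affine forms over $\overline F$ such that each $l_i-x$ is $\eps$-small. The same holds with $y$ in place of $x$.
\end{lem}

\begin{proof}
Let $\tau$ run over the embeddings of $\overline F$ extending some $\sigma_j$; the other embeddings are their complex conjugates. For $a\in E(\overline F)$, let $z_\tau(a)\in\C$ be a representative of $a^\tau$ of least absolute value, and put $|a|=\max_\tau|z_\tau(a)|$.

The line $x=0$ cuts out a divisor $(O)+(V)+(V')$ on $E$. For points $a,b$, the divisor
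\[(a)+(V+b)+(V'-a-b)\]
is linearly equivalent to it. So it is cut out by a unique line, which depends continuously on $(a,b)$. The triple $(E,V,V')$ has finitely many conjugates. We can therefore choose $\rho$ such that, whenever $|a|,|b|<2\rho$, this line has an equation $l_{a,b}=0$ with $l_{a,b}-x$ being $\eps$-small.

Write $D\equiv D'$ if $D-D'$ is the divisor of a product of such forms and their inverses, and put $[a]=(a)-(O)$. The divisor of
\[\frac{l_{a+b,O}\,l_{O,b}}{l_{a,b}\,l_{b,O}}\]
is $(a+b)+(O)-(a)-(b)$. Hence
\begin{equation}\label{add}
[a+b]\equiv[a]+[b]\qquad\text{if }|a|,\ |b|,\ |a+b|<2\rho.
\end{equation}

Now let $v\in A$ with $\|v-1\|<1$. Its divisor is $\sum_{i=1}^ne_i[a_i]$ with $e_i=\pm1$ and $|a_i|<\rho$. Adding terms $[O]$, we may assume that $n\geqslant2$. The form $\log v\,dz$ is holomorphic near $W_j$. So for $\tau$ extending $\sigma_j$,
\[\sum_ie_iz_\tau(a_i)=\frac1{2\pi i}\oint_{|z|=\rho}z\,d\log v=-\frac1{2\pi i}\oint_{|z|=\rho}\log v\,dz=0.\]
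We claim that $\sum e_i[a_i]\equiv0$. Since $-[a_i]\equiv[-a_i]$ by \eqref{add}, we may assume that all $e_i$ equal $1$.

By Lemma \ref{divide}, applied over a field containing the $a_i$, we can write $a_i=a_{i1}+\dots+a_{in}$ with
\[\bigl|z_\tau(a_{i\nu})-z_\tau(a_i)/n\bigr|<\rho/n^2\qquad\text{for all }\tau,\ i,\ \nu.\]
Every partial sum $b$ along a row or a column of the array $(a_{i\nu})$ satisfies $|b|<2\rho$. The column sums $b_\nu=\sum_ia_{i\nu}$ satisfy $|b_\nu|<\rho/n$, and they add up to $O$. Repeated use of \eqref{add} therefore gives
\[\sum_i[a_i]\equiv\sum_{i,\nu}[a_{i\nu}]\equiv\sum_\nu[b_\nu]\equiv[O]=0.\]

Thus $v$ has the required form up to a constant. This constant lies in a totally imaginary field. As in Lemma \ref{ring}(2), it is a product of numbers $c^{\pm1}$ with all conjugates of $c$ close to $1$, and $c=(cx)/x$. This proves the statement for $x$, and the proof for $y$ is the same.
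\end{proof}

\begin{thm}\label{local}
Let $F$ be any number field. Let $P\in F[x,y]$ be a cubic all of whose conjugates are admissible, and let $E$ be the curve $P=0$. For every $\xi\in K_2^T(E)$ and $\eps>0$, there are an integer $N\geqslant1$ and a function $R\in F(x,y)$, built from $E$ and of the form \eqref{shape} with $\eps$-displacements $g_i$, such that
\[m(R^\sigma)=N\langle\gamma_{P^\sigma},\xi^\sigma\rangle\qquad\text{for all }\sigma:F\to\C.\]
\end{thm}

\begin{proof}
Replacing $P(x,y)$ by $P(x+sy,y)$ for a suitable small rational number $s$, and decreasing $\eps$, we may assume that $y^3$ occurs in $P$. This preserves admissibility and the classes of the Deninger cycles. Choose $\eps'>0$ with the following property: if $l-x$ and $l'-y$ are $\eps'$-small, then $(l,l')^{-1}$ is an $\eps$-displacement, and Lemma \ref{jensen} applies to all conjugates of $(P,l,l')$.

Apply Theorem \ref{move} over $F(\sqrt{-1})$, with $\rho$ so small that Lemma \ref{factor} holds for $\eps'$. In each of the resulting symbols, factor the first entry into forms close to $x$ and the second into forms close to $y$. Over some finite extension $L$ of $F$ we obtain
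\[\xi=\sum_ie_i\{l_i,l_i'\}\in K_2(L(E)),\qquad e_i=\pm1,\]
where all $l_i-x$ and $l'_i-y$ are $\eps'$-small. Put $R_0=\prod_iP_{l_i,l_i'}^{-e_i}\in L(x,y)$. By Lemma \ref{jensen},
\[m(R_0^\tau)=\frac1{2\pi}\sum_ie_i\int_{\gamma_{P^\sigma}}\eta\bigl(l_i^\tau,(l_i')^\tau\bigr)=\langle\gamma_{P^\sigma},\xi^\sigma\rangle\]
for every embedding $\tau$ of $L$ extending $\sigma$. The conjugates of an $\eps$-displacement are $\eps$-displacements. So we can take for $R$ the norm of $R_0$ from $L(x,y)$ to $F(x,y)$, with $N=[L:F]$.
\end{proof}

\subsection{Cubic models of an arbitrary curve}

\begin{lem}\label{models}
Let $E$ be a complex elliptic curve. The Deninger cycles of the admissible cubic models of $E$ span $H_1(E,\Q)$.
\end{lem}

\begin{proof}
Write $E$ as a double cover of the $x$-line, and divide the four branch points into two pairs. Some M\"obius involution exchanges the points within each pair, and it is conjugate to $x\mapsto-x$. So we may assume that the pairs are $\{\pm b\}$ and $\{\pm1/b\}$, with $|b|\leqslant1$. If $|b|=1$, the four points lie on a circle and the pairs interlace. This happens for at most one of the three partitions.

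Take a partition with $|b|<1$. Comparing branch points shows that $E$ has the equation
\[\Bigl(x+\frac1x\Bigr)\Bigl(y+\frac1y\Bigr)=2\Bigl(b+\frac1b\Bigr).\]
The right-hand side is not in $[-4,4]$, so this curve misses $\T^2$. The covering involution is $y\mapsto1/y$. Hence the set $\gamma$ where $|x|=1$ and $|y|>1$ is a single lift of the unit circle. Up to sign, it is homologous to the loop lying over the segment $[-b,b]$. Under $H_1(E,\Z/2)\cong E[2]$, it therefore corresponds to the difference of the two points above $\pm b$. This difference is non-zero and determines the partition. Consequently two partitions give linearly independent classes $\gamma$.

It remains to pass to a cubic. Near $\gamma$ there is a point $(x_0,y_0)$ of the curve with $|x_0|>1$ and $|y_0|>1$. Apply to $x$ and to $y$ automorphisms of the unit disc which send $x_0$ and $y_0$ to $\infty$. This preserves $\T^2$ and $\gamma$. The new equation has bidegree $(2,2)$ and no term $x^2y^2$. As the curve has genus one, it is a smooth cubic, and it passes through $(1:0:0)$. Exchanging the first and third homogeneous coordinates gives an admissible model, whose Deninger cycle has class $\pm\gamma$.
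\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreg}]
Suppose first that $F$ is totally imaginary. The tuples $(\gamma_j)$ for which the conclusion holds form a $\Q$-vector space. We shall show that this space contains every tuple in which $\gamma_j$ is the class of the Deninger cycle of an admissible model $\iota_j:E^{\sigma_j}(\C)\to\mathbb P^2$. Composing one $\iota_j$ with $[-1]$ changes the sign of $\gamma_j$ alone, so the theorem will then follow from Lemma \ref{models}.

Translations act trivially on homology, so we may assume that $\iota_j(O)=(0,0)$. Then $\iota_j$ is given by a basis of sections of the line bundle of $2(O)+(T_j)$, for some point $T_j$, in which the first two sections vanish at $O$. Admissibility and the class $\gamma_j$ are preserved by small changes of $T_j$ and of such a basis. We may therefore assume that all $T_j$ are killed by one integer $n\geqslant2$.

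Lemma \ref{divide} with $a=O$ gives $T\in E(\overline F)$ whose conjugates over $\sigma_j$ are all close to $T_j$. By weak approximation in $L=F(T)$, the line bundle of $2(O)+(T)$ has a basis over $L$ which is close to the given one at every embedding $\tau$ extending $\sigma_j$, and whose first two members vanish at $O$. This yields a cubic model $P\in L[x,y]$ of $E$. All its conjugates are admissible, and $\gamma_{P^\tau}$ has class $\gamma_j$ whenever $\tau$ extends $\sigma_j$. Apply Theorem \ref{local} to $P$, and take the norm from $L(x,y)$ to $F(x,y)$.

For general $F$, represent each infinite place of $F(\sqrt{-1})$ by an embedding extending some $\sigma_j$, and attach $\gamma_j$ to it. Apply the case just proved and take the norm to $F(x,y)$. This gives the result, because complex conjugate functions have the same Mahler measure.
\end{proof}

\section{Passing to the \texorpdfstring{$L$}{L}-values}\label{secL}

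Let $E$ be an elliptic curve over $\Q$. Let $\gamma$ be a non-zero element of the line $H_1(E(\C),\Q)^-$ on which complex conjugation acts by $-1$. We need the following consequence of Beilinson's theorem \cite{Bei85} and of the modularity of $E$.

\begin{thm}[Beilinson; Brunault \cite{Bru13}]\label{beil}
Let $F\subset\R$ be an abelian field of degree $d$ with Galois group $G$. There is a $G$-stable subspace $\mathcal P\subset K_2^T(E_F)\otimes\Q$ whose image under
\[\mathrm{reg}:\xi\longmapsto\bigl(\langle\gamma,\xi^\sigma\rangle\bigr)_{\sigma\in G}\]
is a $\Q$-structure on $\R^G$. The determinant of any $\Q$-basis of $\mathrm{reg}(\mathcal P)$ is a non-zero rational multiple of $L^{(d)}(E/F,0)$.
\end{thm}

Here $\mathcal P$ is the image of Beilinson's subspace under a modular parametrization. The $\Q[G]$-module $\mathrm{reg}(\mathcal P)$ becomes the regular representation over $\R$, so it is free of rank one. Choosing a generator and clearing denominators, we get $\xi\in K_2^T(E_F)$ with
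\begin{equation}\label{groupdet}
\det\bigl(\langle\gamma,\xi^{\sigma\tau}\rangle\bigr)_{\sigma,\tau\in G}\in\Q^\times\cdot L^{(d)}(E/F,0).
\end{equation}

\begin{proof}[Proofs of Theorems \ref{thmboyd} and \ref{thmdet}]
Apply Theorem \ref{thmreg} to this $\xi$, with the class $\gamma$ at every place. We obtain $R$ with $m(R^\sigma)=N\langle\gamma,\xi^\sigma\rangle$ for all $\sigma\in G$. By \eqref{groupdet}, this proves the first assertion of Theorem \ref{thmdet}.

Now let $P$ be $\widetilde Q_k$ or $xyP_k$, for the moment with $k$ complex. Both cubics vanish at $(0,0)$. We have $P=\pm xy(k-\phi)$, where
\[\phi=x+\frac yx+\frac1y\qquad\text{or}\qquad\phi=-x-\frac1x-y-\frac1y.\]
In the first case $\phi(\T^2)$ is the closed region bounded by the hypocycloid with cusps at the cube roots of $27$, and it meets $\R$ in $[-1,3]$ (see \cite{Boy98}). In the second case it is the segment $[-4,4]$. The complement of $\phi(\T^2)$ is thus connected. It does not contain the singular parameters, which are given by $k^3=27$ and by $k=0,\pm4$ respectively. So $P$ is admissible for all $k$ in this complement.

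By \eqref{period}, the period of $\gamma_P$ is $\pm2\pi i$ times the mean value of $1/(k-\phi)$ on $\T^2$. This is non-zero for large $|k|$. Since the class of $\gamma_P$ is locally constant, it is non-zero for all $k\notin\phi(\T^2)$. For rational $k$, complex conjugation reverses the orientation of $\gamma_P$, so we may take $\gamma=\gamma_P$ in \eqref{groupdet}. Using Theorem \ref{local} in place of Theorem \ref{thmreg} now gives the second assertion of Theorem \ref{thmdet}. Theorem \ref{thmboyd} is the case $F=\Q$.
\end{proof}

\section{Final remarks}\label{secrem}

Theorem \ref{thmreg} makes no assumption on $E$ or $F$. Over a totally real field, it turns every proved case of the weak Beilinson conjecture for $L(E,2)$ into an identity $\det(m(R_i^{\sigma_j}))=rL^{(d)}(E/F,0)$, with all $R_i$ built from $E$. Further such cases, for CM curves and for $\Q$-curves, can be found in \cite{Den89} and \cite{Bru18}.

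Our results fall short of Boyd's conjecture in two ways. First, $R$ is a rational function rather than a polynomial with integer coefficients, and we give no bound for the number of its factors or for $r$. Second, we cannot remove the displacements from Theorem \ref{thmboyd}. That theorem holds equally for non-integral $k$, where \eqref{boyd} is not expected. A proof of \eqref{boyd} would have to compare $\{x,y\}$ with Beilinson's element by using the integrality of both, whereas the moving lemma of Section \ref{secmove} uses only the infinite places.

\end{document}
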